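# The universal period mapping is bi-Lipschitz

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nag proved that the period mapping $\Pi$ of $\operatorname{Diff}(S^1)/\text{Möb}(S^1)$ into the infinite-dimensional Siegel disc is a holomorphic, Kähler-isometric immersion. Takhtajan and Teo extended this to the Weil–Petersson completion $T_0$. We prove that $\Pi$ also preserves *distances* on all of $T_0$, up to a universal factor. The Weil–Petersson distance, the Siegel distance, the Hilbert–Schmidt norm of the period matrix and the square root of the Loewner energy are all comparable. We deduce a quasi-triangle inequality for the energy of composed weldings, a polynomial bound for the quasiconformal dilatation, and global constraints on the Schottky locus.

## Introduction

Let $M$ be the space of smooth orientation preserving circle diffeomorphisms modulo Möbius maps, with its Weil–Petersson metric $g$. Let $D_\infty$ be the Siegel disc of Hilbert–Schmidt period matrices, with its invariant metric $h$. Nag [10] showed that the period mapping $\Pi\colon M\to D_\infty$ is injective, equivariant and holomorphic, and that $\Pi^*h=g$. Nag and Sullivan [11] extended $\Pi$ to the universal Teichmüller space $T(1)$, with bounded operators as values. Takhtajan and Teo [14] constructed the Hilbert manifold $T_0\subset T(1)$ that completes $M$, and proved Nag's theorem for it. They also identified the pull-back of the Siegel potential with the universal Liouville action. By Wang [15], this is a multiple of the Loewner energy $I$.

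An isometric immersion preserves lengths of paths, but it may bring distant points close together. If $d$ and $\delta$ are the distance functions of $(T_0,g)$ and $(D_\infty,h)$, Nag's theorem gives only $\delta\le d$. The best converse known to us comes from Bridgeman, Bromberg, Vargas Pallete and Wang [5]. They proved $d(0,\varphi)\le C(1+I(\varphi))$, which yields $d\le C(1+\delta^2)$.

Our main result is that *there is a universal constant $C$ such that*
$$
\delta(\Pi x,\Pi y)\le d(x,y)\le C\,\delta(\Pi x,\Pi y)\qquad\text{for all }x,y\in T_0. \tag{1}
$$
We prove it by finding the true order of $d(0,\varphi)$, which is $\sqrt{I(\varphi)}$. No constant in this paper depends on a quasisymmetry bound.

The idea of estimating distance along a gradient flow of the energy is taken from [4, 5]. The new ingredient is a gradient inequality. It fails when one endpoint is held fixed, as in [5], but holds when both endpoints move. In terms of curves, it says that the Schwarzians of the *two* Riemann maps together control the Loewner energy linearly. We prove it in §§3–4 and give applications in §5.

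## 1. The map $\Pi$ on $T_0$

Write $\Delta$ for the unit disc, $\Delta^*$ for its exterior, and $\rho=4(1-|z|^2)^{-2}$. A point of $T(1)$ is a coset $\text{Möb}\circ\varphi$ of a quasisymmetric homeomorphism $\varphi$. When we multiply points, we use the representatives fixing three given points of $S^1$. Conformal welding writes $\varphi=f_-^{-1}\circ f_+$, where $f_+$ and $f_-$ map $\Delta$ and $\Delta^*$ conformally onto the two sides of a quasicircle $\gamma$. With $S$ the Schwarzian derivative, put
$$
\Sigma(\varphi)=\iint_\Delta|Sf_+|^2\rho^{-1}+\iint_{\Delta^*}|Sf_-|^2\rho^{-1}. \tag{2}
$$
Reflection in $S^1$ shows that replacing $\varphi$ by $\varphi^{-1}$ interchanges the two terms. The space $T_0$ consists of the cosets with $\Sigma<\infty$. The corresponding homeomorphisms form a group $G$.

The disc $D_\infty$ consists of the symmetric Hilbert–Schmidt matrices $Z$ of operator norm less than one. We write $\|Z\|$ for the Hilbert–Schmidt norm. The metric and its potential are
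$$
h_Z(X,X)=\|\tilde X\|^2,\quad \tilde X=(1-ZZ^*)^{-1/2}X(1-Z^*Z)^{-1/2},\qquad E(Z)=-\log\det(1-ZZ^*).
$$
For $\varphi\in G$, the operator $T_\varphi\sigma=\sigma\circ\varphi$ on $H^{1/2}(S^1)/\mathbb C$ belongs to the restricted symplectic group, which acts isometrically on $D_\infty$. With respect to positive and negative Fourier modes,
$$
T_\varphi=\begin{pmatrix}A&B\\ \bar B&\bar A\end{pmatrix},\qquad \Pi(\varphi)=T_\varphi\cdot0=\bar BA^{-1}.
$$
If the singular values of $\Pi(\varphi)$ are $\tanh r_j$, with $r_1\ge r_2\ge\dots\ge0$, then those of $T_\varphi$ are $e^{\pm r_j}$.

We shall use four known results.

**(A)** ([14].) $T_0$ is a connected complex Hilbert manifold, and its inclusion in $T(1)$ is holomorphic. The subset $M$ is dense, and its points have $C^\infty$ welding curves [7]. Right translation identifies each tangent space of $T_0$ with the Hilbert space of Beltrami differentials $\nu=\rho^{-1}\bar q$, with $q$ holomorphic on $\Delta^*$, for which
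$$
g(\nu,\nu)=\frac1{12\pi}\iint_{\Delta^*}|\nu|^2\rho<\infty .
$$
Right translations by $G$ are isometries, and $\sup|\nu|\le3\,g(\nu,\nu)^{1/2}$.

**(B)** ([10, 14].) The map $\Pi\colon T_0\to D_\infty$ is injective and holomorphic. It satisfies $\Pi(\varphi\psi)=T_\psi\cdot\Pi(\varphi)$ and, with the above scaling, $\Pi^*h=g$. The singular values of $\Pi(\varphi)$ are those of the Grunsky matrix of either $f_+$ or $f_-$.

**(C)** ([14, 15].) The Loewner energy is $I(\varphi)=12E(\Pi\varphi)$. Move $\gamma$ by a Möbius map so that it passes through $\infty$. Let $F\colon\mathbb C\setminus\mathbb R\to\mathbb C\setminus\gamma$ map the two half-planes conformally onto the two sides of $\gamma$, fixing $\infty$. Then
$$
\pi I(\varphi)=\iint_{\mathbb C\setminus\mathbb R}|F''/F'|^2 . \tag{3}
$$

**(D)** ([14, Cor. II.3.9]; see also [5].) The first variation of $\pi I$ in the direction $\nu$ is $4\operatorname{Re}\iint_{\Delta^*}\nu\,Sf_-$. Equivalently,
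$$
\operatorname{grad}(E\circ\Pi)=4\rho^{-1}\overline{Sf_-},\qquad |\operatorname{grad}(E\circ\Pi)|^2=\frac4{3\pi}\iint_{\Delta^*}|Sf_-|^2\rho^{-1}. \tag{4}
$$

The space $(T_0,d)$ is complete. Indeed, a small closed ball about the origin is complete, and by homogeneity so is every closed ball of that radius.

Let $K(\varphi)$ be the least dilatation of a quasiconformal extension of $\varphi$, and let $\tau(x,y)=\frac12\log K(xy^{-1})$ be the Teichmüller distance. A path with velocity $\nu$ has Teichmüller speed at most $\sup|\nu|$. In particular $\tau\le3d$.

## 2. $\Pi$ is bi-Lipschitz

**Main Theorem.** *There is a universal constant $C$ such that, for every $\varphi\in T_0$,*
$$
\frac{\Sigma(\varphi)}{6\pi}\ \le\ \|\Pi\varphi\|^2\ \le\ \frac{I(\varphi)}{12}\ \le\ \delta(0,\Pi\varphi)^2\ \le\ d(0,\varphi)^2\ \le\ C^2\,\frac{\Sigma(\varphi)}{6\pi}. \tag{5}
$$
*Consequently (1) holds, and $\Pi$ is a bi-Lipschitz embedding of $T_0$ onto a closed complex submanifold of $D_\infty$, namely the closure of $\Pi(M)$.*

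The substance is the last inequality in (5). We obtain it by letting $0$ and $\varphi$ flow towards each other and bounding the length of the trajectory. The bound rests on the following estimate, proved in §§3–4.

**Proposition.** *There is a universal constant $C_0$ such that*
$$
I(\varphi)\le C_0\,\Sigma(\varphi)\qquad\text{for all }\varphi\in M. \tag{6}
$$

*Proof of the Main Theorem.* Differentiating $E$ gives
$$
dE_Z(X)=2\operatorname{Re}\operatorname{tr}\big((1-ZZ^*)^{-1}XZ^*\big)=2\operatorname{Re}\operatorname{tr}(\tilde XZ^*).
$$
Hence $|dE_Z|\le2\|Z\|$. By (4) and $\Pi^*h=g$, the second term of (2) is at most $3\pi\|\Pi\varphi\|^2$. The same holds for the first term, because $\varphi$ and $\varphi^{-1}$ have the same numbers $r_j$. This proves the first inequality in (5).

The second inequality follows from $s^2\le-\log(1-s^2)$, which gives $\|Z\|^2\le E(Z)$ on $D_\infty$. Thus $|dE|\le2\sqrt E$, so $\sqrt E$ is $1$-Lipschitz for $\delta$. This is the third inequality. The fourth follows from $\Pi^*h=g$.

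For the last one, consider on the Riemannian product $T_0\times T_0$ the function
$$
\mathcal E(x,y)=E\big(\Pi(xy^{-1})\big).
$$
It is symmetric, and it vanishes exactly on the diagonal.

It is also smooth. To see this, for $W\in D_\infty$ let $P_W$ be the symplectic matrix with $A=(1-W^*W)^{-1/2}$ and $\bar B=WA$. It depends real-analytically on $W$ and sends $0$ to $W$. Since $E$ is invariant under the stabilizer of $0$, equivariance gives $\mathcal E(x,y)=E(P_{\Pi y}^{-1}\cdot\Pi x)$, which is smooth.

By right invariance, the gradient of $\mathcal E$ in $x$ is given by (4) at the point $xy^{-1}$. By symmetry, the gradient in $y$ is given by (4) at $yx^{-1}$. Both terms of (2) therefore appear:
$$
|\operatorname{grad}\mathcal E|^2=\frac4{3\pi}\,\Sigma(xy^{-1}). \tag{7}
$$
In particular $\Sigma$ is continuous, so (6) extends from $M$ to $T_0$ by density. With $\kappa=16/(\pi C_0)$, we obtain from (6) and (7)
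$$
|\operatorname{grad}\mathcal E|^2\ge\kappa\,\mathcal E\qquad\text{on }T_0\times T_0. \tag{8}
$$

We now apply Łojasiewicz's classical length argument. Let $p_t=(x_t,y_t)$ be the maximal forward solution of $\dot p=-\operatorname{grad}\mathcal E$ starting at $(x,y)$, where $x\neq y$. Points of the diagonal are stationary, so $\mathcal E(p_t)>0$. By (8),
$$
-\frac d{dt}\sqrt{\mathcal E(p_t)}=\frac{|\operatorname{grad}\mathcal E|^2}{2\sqrt{\mathcal E}}\ge\frac{\sqrt\kappa}2\,|\dot p_t| .
$$
So the trajectory has length at most $2\sqrt{\mathcal E(x,y)/\kappa}$. By completeness, it exists for all $t\ge0$ and converges. Again by (8),
$$
\mathcal E(p_t)\le e^{-\kappa t}\,\mathcal E(x,y), \tag{9}
$$
so the limit lies on the diagonal. The paths $x_t$ and $y_t$ thus have a common endpoint, and the sum of their lengths is at most $\sqrt2$ times the length of $p_t$. Hence
$$
d(x,y)^2\le\frac8\kappa\,\mathcal E(x,y). \tag{10}
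$$
Together with (6), this completes the proof of (5).

Right translation by $y^{-1}$ preserves both $d(x,y)$ and $\delta(\Pi x,\Pi y)$, so (5) implies (1). By (1) and completeness, $\Pi$ is a homeomorphism onto a closed set. Its differential is isometric, and so has closed, complemented range. The image is therefore a complex submanifold, in which $\Pi(M)$ is dense. ∎

**Remark.** Both endpoints have to move for (8) to hold. Take the ellipse given by $f_-(z)=z+t/z$, with $0<t<1$. Its Grunsky matrix has singular values $t,t^2,t^3,\dots$, so $I\asymp(1-t)^{-1}$ as $t\to1$. On the other hand, $Sf_-=-6t(z^2-t)^{-2}$, and
$$
\iint_{\Delta^*}|Sf_-|^2\rho^{-1}=9\pi\sum_{m\ge1}\frac{m\,t^{2m}}{4m^2-1}\asymp\log\frac1{1-t}.
$$
Thus (6) is false if one term of (2) is omitted.

## 3. The signed conformal radius

We now prove the Proposition, apart from one lemma. The plan is to express $\Sigma$ as the squared $L^2$ norm of the Hessian of a single function on the whole plane, and then to apply the maximal theorem there. On one side of the curve, the relation between the Schwarzian and the Hessian of the conformal radius is classical; see [1] for a study of its gradient map. What matters here is that the two sides fit together.

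Let $\varphi\in M$ and take $\gamma$ and $F$ as in (C). In this section and the next, $y=\operatorname{Im}z$ and $N=F''/F'$. By Möbius invariance,
$$
\Sigma=\iint_{\mathbb C\setminus\mathbb R}y^2|SF|^2 .
$$
The curve $\gamma$ is smooth on the sphere. By the Kellogg–Warschawski theorem [12, Chapter 3], each half of $F$ extends smoothly, with nonvanishing derivative, to the closure of its half-plane in the sphere. Near $\infty$ it has the form $z\,m(1/z)$, where $m$ is smooth up to the boundary and $m(0)\ne0$. Consequently
$$
|F|\asymp|z|,\quad |F'|\asymp1,\quad N=O(|z|^{-3}),\quad N'=O(|z|^{-4})\qquad(z\to\infty). \tag{11}
$$

Define the *signed conformal radius* $u\colon\mathbb C\to\mathbb R$ by
$$
u(F(z))=y\,|F'(z)|,\qquad u=0\text{ on }\gamma .
$$
It is positive on one side of $\gamma$ and negative on the other. Write $w$ for the variable in the image plane and $v=2u_{\bar w}$ for the gradient of $u$. Differentiation gives
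$$
v\circ F=\frac{F'}{|F'|}\,(i+y\bar N), \tag{12}
$$
$$
(v\circ F)_{\bar z}=\frac{F'}{|F'|}\;y\,\overline{SF},\qquad (v\circ F)_z=\frac{F'}{|F'|}\Big(\tfrac12y|N|^2-\operatorname{Im}N\Big). \tag{13}
$$
Bieberbach's inequality $|a_2|\le2$, transferred to either half-plane, reads $|yN-i|\le2$. Therefore
$$
|v|\le2,\qquad |yN|\le3. \tag{14}
$$

Orient $\gamma$ so that $\{u>0\}$ lies to its left. Both halves of $F$ carry the positive direction of $\mathbb R$ to this orientation. By (12), the limit of $v$ at a point of $\gamma$ is $i$ times the unit tangent, *from either side*. Thus $v$ is continuous on $\mathbb C$ and smooth up to $\gamma$ on each side. It follows that $v$ is locally Lipschitz and that $u\in C^1(\mathbb C)$.

Put $|Dv|=|v_w|+|v_{\bar w}|$. By (11) and (13), $|Dv|=O(|w|^{-3})$. Since $v$ is bounded, Stokes' theorem shows that its Jacobian $|v_w|^2-|v_{\bar w}|^2$ has integral zero over $\mathbb C$. Changing variables by $F$ and using (13), we find
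$$
\iint\Big(\tfrac12y|N|^2-\operatorname{Im}N\Big)^2=\iint|v_w|^2=\iint|v_{\bar w}|^2=\Sigma . \tag{15}
$$
In particular $\iint|Dv|^2\le4\Sigma$.

By Cauchy's theorem and (11), $N^2$ has integral zero on every horizontal line other than $\mathbb R$. Hence $\|\operatorname{Im}N\|_2=\|N\|_2/\sqrt2$, and (15) gives
$$
\tfrac1{\sqrt2}\|N\|_2\le\sqrt\Sigma+\tfrac12\|yN^2\|_2 .
$$
As in the Schwarzian estimates of Bishop and Jones [3], the last term can be absorbed wherever $yN$ is small. Let
$$
\mathcal B=\{z:|yN(z)|>1\},\qquad \mathcal A=\iint_{\mathcal B}y^{-2}=\iint_{F(\mathcal B)}u^{-2}.
$$
By (14), $\|yN^2\|_2\le\|N\|_2+9\sqrt{\mathcal A}$. Since $\|N\|_2$ is finite, we conclude that
$$
\Big(\tfrac1{\sqrt2}-\tfrac12\Big)\|N\|_2\le\sqrt\Sigma+\tfrac92\sqrt{\mathcal A}. \tag{16}
$$

It remains to bound the hyperbolic area $\mathcal A$. Write $D(w,r)$ for the open disc with centre $w$ and radius $r$.

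**Lemma.** *There is a universal constant $R$ with the following property. For every smooth Jordan curve $\gamma$ through $\infty$ and every $w\in F(\mathcal B)$,*
$$
\iint_{D(w,\,R|u(w)|)}|Dv|\ \ge\ \frac{|u(w)|}R. \tag{17}
$$

Grant this, and let $\mathcal M$ be the Hardy–Littlewood maximal function of $|Dv|$. By (17), $|u|^{-1}\le\pi R^3\mathcal M$ on $F(\mathcal B)$. The maximal theorem in $L^2(\mathbb C)$ gives, with $C_1$ universal,
$$
\mathcal A\le\pi^2R^6\iint\mathcal M^2\le C_1\iint|Dv|^2\le4C_1\Sigma .
$$
Inserting this in (16) and using (3) proves (6). ∎

## 4. Proof of the Lemma

If (17) fails badly, then $u$ is nearly affine and $F$ is nearly a Möbius map onto a half-plane. We must show that this Möbius map fixes $\infty$. The obstacle would be a thin channel leading from a finite point to $\infty$. We exclude it by finding a circle that meets $\gamma$ only twice.

Suppose that (17) fails with $R=n$, for a curve $\gamma_n$ and a point $F_n(z_n)$, for each $n=1,2,\dots$. The statement is unchanged by complex affine changes of $w$ and by real affine changes of $z$. (The change $z\mapsto-z$ only reverses the sign of $u$.) Let $f_n$ be the restriction of $F_n$ to the upper half-plane $\mathbb H$. We may then assume that
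$$
z_n=i,\quad f_n(i)=i,\quad f_n'(i)=1,\quad |f_n''(i)|>1,\quad \iint_{D(i,n)}|Dv_n|<\frac1n .
$$

*Step 1: the limit.* The $v_n$ are uniformly bounded by (14), and $Dv_n\to0$ in $L^1_{\rm loc}$. By the Poincaré inequality, a subsequence of the $v_n$ converges in $L^1_{\rm loc}(\mathbb C)$ to a constant $c$. The $u_n$ are $2$-Lipschitz and $u_n(i)=1$. They therefore converge locally uniformly to the affine function $\ell$ with gradient $c$ and $\ell(i)=1$. Along a further subsequence, $f_n$ converges locally uniformly to a univalent map $f\colon\mathbb H\to\mathbb C$, and
$$
\ell(f(z))=y|f'(z)|,\qquad |f''(i)|\ge1 .
$$

The identities (13) are local, so they apply to the pair $f,\ell$. They give $Sf=0$. Thus $f$ is a Möbius map, and it is not affine. The function $\ell$ vanishes at $f(x)$ for every real $x$ that is not a pole of $f$. Since $\ell(i)=1$, it follows that $c\ne0$ and that $f(\mathbb H)$ is the half-plane $\{\ell>0\}$. As $f$ is not affine, $p=f(\infty)$ is a *finite* point of the line $\{\ell=0\}$.

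*Step 2: a circle meeting $\gamma_n$ twice.* By Fubini's theorem we can choose radii $a_n\in[1,2]$ such that the discs $U_n=D(p,a_n)$ satisfy
$$
\int_{\partial U_n}\big(|\partial_sv_n|+|v_n-c|\big)\,ds\longrightarrow0,
$$
where $s$ is arc length. The restriction of $v_n$ to $\partial U_n$ is Lipschitz, so $\sup_{\partial U_n}|v_n-c|\to0$. Hence $u_n-\ell$, as a function of the angle $\theta$ on $\partial U_n$, tends to $0$ in $C^1$.

On this circle $\ell=a_n|c|\cos(\theta-\arg c)$, which has two simple zeros. So for large $n$ the function $u_n$ has exactly two zeros there. In other words, $\gamma_n$ meets $\partial U_n$ in exactly two points. They cut the Jordan curve $\gamma_n$ into two open arcs, each disjoint from $\partial U_n$, and the arc containing $\infty$ lies outside $U_n$. Therefore
$$
\gamma_n\cap U_n\ \text{ is connected (or empty).} \tag{18}
$$

*Step 3: a short crosscut.* Let $\varepsilon>0$ be the spherical distance between $D(p,3/4)$ and the complement of $D(p,1)$. Fix any $T$ so large that $|f(it)-p|<1/2$ for all $t\ge T$. Let $L_n(t)$ be the spherical length of the image under $f_n$ of the semicircle $\{|z|=t,\ y\ge0\}$. Since $f_n$ is injective and the sphere has area $4\pi$, the Cauchy–Schwarz inequality gives
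$$
\int_0^\infty L_n(t)^2\,\frac{dt}t\le4\pi^2 .
$$
Choose $T'$ with $\varepsilon^2\log(T'/T)>4\pi^2$. Then there is $t_n\in[T,T']$ with $L_n(t_n)<\varepsilon$.

The convergence $f_n\to f$ is uniform on the segment $[iT,iT']$, so $f_n(it_n)\in D(p,3/4)$ for large $n$. The image of the whole closed semicircle of radius $t_n$ then lies in $D(p,1)\subset U_n$.

In particular, both points $f_n(\pm t_n)$ belong to $\gamma_n\cap U_n$. Now $f_n$ maps $\mathbb R$ homeomorphically onto $\gamma_n\setminus\{\infty\}$, so (18) forces $f_n([-t_n,t_n])\subset U_n$. By the maximum principle, $|f_n-p|\le2$ on the half-disc $\mathbb H\cap\{|z|<t_n\}$.

Letting $n\to\infty$, we get $|f-p|\le2$ on $\mathbb H\cap\{|z|<T\}$. Since $T$ can be arbitrarily large, $f$ is bounded. But $f(\mathbb H)$ is a half-plane. This contradiction proves the Lemma, and with it the Proposition and the Main Theorem. ∎

## 5. The Schottky locus in the large

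In this section $C$ and $a$ denote positive universal constants, which may change from line to line.

### Composition of weldings

Mesikepp and Yang [9] studied the behaviour of the Loewner energy under composition. Fan, Viklund and Wang [6] bounded the energy of the $n$-th iterate of $\varphi$ by a quantity of order $K(\varphi)^n$. The growth is in fact at most quadratic.

**Corollary.** *For all $n$ and all $\varphi_1,\dots,\varphi_n\in G$,*
$$
\sqrt{I(\varphi_1\circ\dots\circ\varphi_n)}\le C\sum_{k=1}^n\sqrt{I(\varphi_k)} . \tag{19}
$$
*In particular $I(\varphi^{\circ n})\le Cn^2I(\varphi)$.*

*Proof.* Right invariance gives $d(0,\varphi\psi)\le d(0,\psi)+d(\psi,\varphi\psi)=d(0,\psi)+d(0,\varphi)$. Iterate this, and apply (5) to each side. ∎

The factor $n^2$ cannot be lowered in a bound valid for all $\varphi$. Indeed, take a smooth flow whose time-one map is not Möbius. Its time-$1/n$ map has energy $O(n^{-2})$.

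### Dilatation and singular values

Nag [10] described the tangent space to the Schottky locus $\Pi(M)$. The next theorem constrains the locus far from the origin. Neither (20) nor (21) holds on all of $D_\infty$, as matrices of rank one show.

**Theorem.** *Let $\varphi\in T_0$, and let $Z=\Pi(\varphi)$ have singular values $s_j$. Then*
$$
-\log\det(1-ZZ^*)\le C\operatorname{tr}ZZ^*, \tag{20}
$$
$$
\#\{j:s_j>1-\varepsilon\}\le C\varepsilon^{a}\operatorname{tr}ZZ^*\qquad(0<\varepsilon\le\tfrac12), \tag{21}
$$
$$
K(\varphi)\le\big(1+\sqrt{I(\varphi)}\big)^{C}. \tag{22}
$$

*Proof.* Inequality (20) is contained in (5). For the others, run the flow of §2 from $(x_0,y_0)=(\varphi,\mathrm{id})$ and put $\varphi_t=x_ty_t^{-1}$. The Kraus–Nehari inequality gives $\rho^{-1}|Sf_-|\le3/2$. By (4), the velocities of $x_t$ and $y_t$ therefore have supremum norm at most $6$. Together with (9), this yields a factorization
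$$
\varphi=\alpha_t\,\varphi_t\,\beta_t,\qquad K(\alpha_t),\,K(\beta_t)\le e^{12t},\qquad I(\varphi_t)\le e^{-\kappa t}I(\varphi), \tag{23}
$$
where $\alpha_t=x_0x_t^{-1}$ and $\beta_t=y_t$.

By quasi-invariance of the Dirichlet integral, $T_\psi$ has operator norm at most $K(\psi)^{1/2}$ (see [11]). The min–max principle, applied to $T_\varphi=T_{\beta_t}T_{\varphi_t}T_{\alpha_t}$, then gives
$$
r_j(\varphi)\le r_j(\varphi_t)+12t .
$$
Let $r=\operatorname{artanh}(1-\varepsilon)$, so that $r>\frac12$ and $r\ge\frac12\log(1/\varepsilon)$. Take $t=(r-\frac12)/12$. Every $j$ with $s_j>1-\varepsilon$ has $r_j(\varphi_t)>\frac12$, and so contributes at least $24\log\cosh\frac12$ to $I(\varphi_t)$. By (23), the number of such $j$ is at most $C\varepsilon^{\kappa/24}I(\varphi)$. With (20), this proves (21).

From $\tau\le3d$ and (10) we have $\log K(\psi)\le C\sqrt{I(\psi)}$ for every $\psi\in T_0$. This gives (22) when $I(\varphi)\le1$. Otherwise take $t=\kappa^{-1}\log I(\varphi)$ in (23). Then $I(\varphi_t)\le1$, and so $\log K(\varphi)\le24\kappa^{-1}\log I(\varphi)+C$. This gives (22) in the remaining case. ∎

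**Remark.** By (5), inequality (22) is equivalent to $\tau\le C\log(1+d)$ on $T_0\times T_0$. The logarithm is of the right order, since the ellipses of §2 have $d\asymp(1-t)^{-1/2}$ and $\tau\ge r_1=\operatorname{artanh}t$. A non-explicit bound for $K$ in terms of $I$ is due to Rohde and Wang [13], and an exponential one follows from [5].

**Remark.** It was known that the quantities in (5) are finite simultaneously [14], and Bishop [2] gives many further equivalent finiteness conditions. Martino and Wang [8] recently compared $I$ with the Möbius energy, with a constant that depends on $K$ in one direction. The applications above need the constants in (5) to be independent of $K$.

**Remark.** One cannot take $C=1$ in (1). If one could, $\Pi$ would carry complete geodesics to complete geodesics. By the description in [10], the image of $d\Pi$ at the origin contains a matrix of rank one. Along the corresponding Siegel geodesic $\|Z\|<1$ while $E(Z)\to\infty$, contradicting (20).

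The Lemma was proved by compactness, so we obtain no numerical value for $C$. It would be interesting to know the best constants in (1) and (6), and the best exponents in (21) and (22).
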